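\documentclass[pre,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Exact tails of a non-equilibrium interface model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tails of the steady state height distribution of the low noise anchored Toom interface, with unbiased and biased noise. The results also hold for the modified models in which a spin is exchanged with the $k$th opposite spin to its right. The height at distance $L$ obeys a large deviation principle with an elementary rate function which does not depend on $k$. In the unbiased case a height larger than $x$ has probability $\exp[-(27\cdot2^{-10/3}+o(1))x^{4/3}L^{-1/3}]$ throughout the range $L^{1/4}\log^{9/4}L\ll x\ll L$. In the biased case one tail has the exponent and the constant of the GOE Tracy-Widom law, and the other is exponential over a range of order $L$. For every $k$ the variance is at most $L^{1/2}$ (unbiased) or $L^{2/3}$ (biased), up to logarithmic factors.
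\end{abstract}

\maketitle

\section{Introduction}

The width of an interface between two steady states of a driven system is believed to depend on very few features of the dynamics. In one dimension it is described by the Edwards-Wilkinson equation \cite{EW} or, when the growth velocity is a curved function of the slope, by the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}. Much less is known about large excursions of the interface, which feel the nonlinearity even when the width hardly does.

A natural test case is the anchored interface of the Toom model at low noise, introduced by Derrida, Lebowitz, Speer and Spohn \cite{DLSS}. It is encoded by spins $\sigma_i=\pm1$, $i\ge1$. Each $+$ spin at rate $\lambda$, and each $-$ spin at rate $1$, is exchanged with the $k$th opposite spin to its right. The Toom interface has $k=1$; the models with $k\ge2$ were introduced by Subramanian, Barkema, Lebowitz and Speer \cite{SBLS}. The first $L$ spins form a Markov chain, in which a spin whose partner lies beyond $L$ simply flips. We study the height $M_L=\sum_{i\le L}\sigma_i$ in the steady state of this chain. Its typical value is $\mu L$, with $\mu=(1-\sqrt\lambda)/(1+\sqrt\lambda)$. Reversing all spins replaces $\lambda$ by $1/\lambda$, so we allow every $\lambda>0$.

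The simulations of \cite{SBLS} indicate that the variance $V_L$ of $M_L$ grows as $L^{1/2}\log^{1/4}L$ in the unbiased case $\lambda=1$, as predicted in \cite{PBMH,DS}, and as $L^{2/3}$ in the biased case. The logarithm was identified there with the help of a heuristic argument that changing $k$ acts on large scales as a change of time. Barkema, Ferrari, Lebowitz and Spohn \cite{BFLS} later gave theoretical and numerical evidence for a GOE Tracy-Widom limit in the biased case. For $k=1$, Crawford, De Roeck and Kozma \cite{CDK} proved that the steady state is asymptotically Bernoulli far from the origin, and report the bound $V_L=O(L)$.

Here we compute the tails of $M_L$, with their constants, for all $k$. Put $N_L=(M_L+L)/2$, $p=(1+\mu)/2$ and $r_0=p/(1-p)=\lambda^{-1/2}$. For $r_2>r_0$ let
\begin{gather}
r_3=\max(r_2,1),\qquad r_1=1/(\lambda r_2r_3),\qquad \rho_i=r_i/(1+r_i),\label{curve}\\
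\rho_*=\rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3-2\rho_1\rho_2\rho_3,\label{maj}\\
c=\rho_*\log\frac{r_2}{r_1}-\log\frac{1+r_2}{1+r_1}-\frac{(r_2-r_1)(r_3-1)}{(1+r_1)(1+r_2)(1+r_3)}.\label{cost}
\end{gather}
We will see that $\rho_*$ increases from $p$ to $1$, so that $c$ is a function of $\rho_*$. Set $c(p)=0$, and let $I$ be the largest convex function below $c$ on $[p,1)$.

\begin{theorem}\label{T1}
For all $\lambda>0$, $k\ge1$ and $p<\rho_*<1$,
\[
\lim_{L\to\infty}L^{-1}\log\Prob(N_L\ge\rho_*L)=-I(\rho_*).
\]
If $\lambda\ge1$ then $I=c$. If $\lambda<1$ then $I$ is linear, with positive slope, on an interval $[p,\rho_c]$ with $p<\rho_c<1$, and equals $c$ beyond it.
\end{theorem}

The next result reaches down to within a logarithmic factor of the predicted width. We write $a\ll b$ for $a/b\to0$ and $a\sim b$ for $a/b\to1$.

\begin{theorem}\label{T2}
Let $k\ge1$. If $\lambda=1$ and $L^{1/4}\log^{9/4}L\ll x\ll L$, then
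\begin{equation}
-\log\Prob(M_L\ge x)\sim 27\cdot2^{-10/3}\,x^{4/3}L^{-1/3}.\label{tail3}
\end{equation}
If $\lambda<1$ and $L^{1/3}\log^2L\ll x\ll L$, then
\begin{equation}
-\log\Prob(M_L\le\mu L-x)\sim\frac43\,\frac{x^{3/2}}{\sqrt{\mu(1-\mu^2)L}}.\label{tail2}
\end{equation}
\end{theorem}

\begin{corollary}
For every $k$, $V_L=O(L^{1/2}\log^{9/2}L)$ if $\lambda=1$ and $V_L=O(L^{2/3}\log^4L)$ if $\lambda\ne1$. If $\lambda=1$ and $\log^3L\ll j\ll L$, then
\begin{equation}
\langle|M_L|^j\rangle^{1/j}\sim2\,(j/9e)^{3/4}L^{1/4}.\label{moments}
\end{equation}
\end{corollary}

Thus the independence of $k$ proposed in \cite{SBLS} holds exactly for the tails and the high moments. We do not prove a lower bound on $V_L$, or the power $1/4$ of the logarithm.

The mechanism behind these formulas is a shock which violates the entropy condition. Its cost was found by Jensen and Varadhan \cite{JV} for the totally asymmetric exclusion process and applied to current fluctuations by Bodineau and Derrida \cite{BD}. For stochastic conservation laws with nonconvex flux it appears in \cite{BBMN}. We bound this cost with an identity of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. That identity has been used to obtain tails of exponent $3/2$ in other growth models \cite{LS,KSZ}, with the help of convexity properties which we do not have here. Their place is taken by the following observation. Under an exponential tilt, monotonicity of the dynamics forces the slope to have bounded variation and the current to be in local equilibrium, with errors small enough to treat all scales together. Sections \ref{open}--\ref{gen} contain the part of the argument common to both cases.

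\section{The Open System}\label{open}

Call a $+$ spin a particle and a $-$ spin a hole, and put $\eta_x=(1+\sigma_x)/2$. On the sites $1,\dots,N$ we now allow inputs at the left end. A $+$ input of type $l\in\{1,\dots,k\}$ turns the $l$th hole into a particle, and a $-$ input of type $l$ turns the $l$th particle into a hole. A move or input which does not find its target leaves on the right as an output. The type of the output is the number of opposite spins it still had to count.

The heights $g(t,x)$, $0\le x\le N$, satisfy $g(t,x)-g(t,x-1)=\eta_x(t)$. The height $g(t,x)$ decreases by one when a $+$ move or input crosses the bond $(x,x+1)$, and increases by one when a $-$ move or input does. The anchored model has no inputs. We denote its heights by $h$, with $h(t,0)=0$.

The anchored model forgets its initial state quickly, by the coupling of \cite{CDK}. Give each site a $+$ clock and a $-$ clock, and use them for two copies. Once the copies agree to the left of $x$, the next ring at $x$ makes them agree at $x$ forever. At the time $T=L^2$ the law of the first $L$ spins is therefore within $e^{-L^2/C}$ of the steady state. This error is negligible in all that follows. Here and below, $C$ denotes a constant which may change from line to line.

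Densities $\rho$ and odds $r=\rho/(1-\rho)$ will be used interchangeably. Let $P_r$ be the process started from the Bernoulli measure $\nu_r$, with Poisson inputs of rate $\lambda r$ for each $+$ type and $1/r$ for each $-$ type. Put
\begin{equation}
J(\rho)=k(\lambda r-1/r),\qquad\Phi(r)=k(\lambda r+1/r).
\end{equation}
The current $J$ vanishes at $p$ and increases from $-\infty$ to $\infty$, with $v_*=\min J'>0$. The first lemma is a Burke theorem like that of \cite{CG}.

\begin{lemma}\label{burke}
$P_r$ is stationary, and the reversed heights $g(T,N)-g(T-t,N-x)$ are again those of $P_r$, with the outputs acting as inputs. In particular the outputs are independent Poisson processes with the same rates as the inputs, and the restriction of $P_r$ to a subinterval is again $P_r$.
\end{lemma}

\begin{proof}
Reverse each $+$ transition. An exchange becomes a move of a particle to the $k$th hole on its left. An absorbed input, of stationary flux $\nu_r(\eta)\lambda r=\nu_r(\eta')\lambda$, becomes a move which exits on the left. A move which exits on the right becomes an absorbed input, by the same identity. An input which passes through becomes one which passes through. In each case type $l$ becomes type $k+1-l$. The $-$ transitions are symmetric. This is a flux-preserving bijection onto the transitions of the mirror process, and the two processes have the same total rate in every state. Kelly's criterion \cite{Kelly} gives the first assertion, and the others follow because information flows only to the right.
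\end{proof}

To compare two copies with heights $h$ and $g$ and arbitrary inputs, we attach clocks to labels. In a copy with heights $g$, a particle at $i$ has label $g(i)$ and a hole at $i$ has label $i-g(i)$. Particles with equal labels share a clock, and so do holes. In our applications a $+$ event and a $-$ event never occur simultaneously.

\begin{lemma}\label{comp}
If $h\le g$ on $[a,b]$ just before a jump, the same is true after it, provided that either
(i) $g(a)\ge h(a)+k$ before the jump, or
(ii) $a=0$, every $+$ input of $g$ is an input of $h$, and every $-$ input of $h$ is an input of $g$.
\end{lemma}

\begin{proof}
By particle-hole symmetry it suffices to show that if $h(x)=g(x)$ and $g(x)$ is lowered, then so is $h(x)$. Suppose the move starts at $i>a$, with label $m$. Since $h(i-1)<m\le h(x)$, the particle of $h$ with label $m$ is at some $i'\in[i,x]$. The copy $h$ has as many particles in $(i',x]$ as $g$ has in $(i,x]$, and hence no more holes. So its move also crosses $(x,x+1)$.

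Otherwise $g$ has fewer than $k$ holes in $(a,x]$, so $g(x)-h(x)>g(a)-h(a)-k$. This is impossible in case (i). In case (ii) the jump is an input shared by $h$, which has no more holes in $[1,x]$ than $g$.
\end{proof}

For $r_1<r_2$, the \emph{two-density process} has the inputs of $P_{r_2}$ and independent initial spins, with odds $r_2$ at sites $\le x_1$ and odds $r_1$ at sites $>x_1$. For this process the identity of \cite{Rains,EJS} reads
\begin{equation}
\log E\,e^{\gamma[g(t,x)-g(0,x_1)]}=\int_{r_1}^{r_2}\big[\rho\,(x-x_1)-J(\rho)\,t\big]\frac{dr}{r},\qquad\gamma=\log\frac{r_2}{r_1},\label{ejs}
\end{equation}
for $x\ge x_1$. Indeed, the factor $e^{\gamma[g(0,x)-g(0,x_1)]}$ changes the odds on $(x_1,x]$ to $r_2$ and contributes $(x-x_1)\log[(1+r_2)/(1+r_1)]$. By Lemma \ref{burke}, $g(t,x)-g(0,x)$ is then a difference of independent Poisson variables of means $kt/r_2$ and $kt\lambda r_2$. It contributes $t[\Phi(r_1)-\Phi(r_2)]$.

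We next explain (\ref{curve})--(\ref{cost}). A line $s(\rho-\rho_*)$, with $s>0$ and $p<\rho_*<1$, meets the graph of $J$ at the roots of a cubic in $r$. Call it a \emph{chord} if there are three roots, with $\rho_1<\rho_*<\rho_2\le\rho_3$. At fixed $\rho_*$ this holds for all $s$ down to the value at which the line is tangent, $\rho_2=\rho_3$. Comparing coefficients gives
\[
r_1r_2r_3=1/\lambda,\qquad s=k\lambda(1+r_1)(1+r_2)(1+r_3),
\]
together with (\ref{maj}). Conversely, every triple with this product and $r_1<r_0<r_2\le r_3$ comes from a chord. The cost of a chord is
\begin{equation}
\frac1s\int_{r_1}^{r_2}\big[J(\rho)-s(\rho-\rho_*)\big]\frac{dr}{r}.\label{area}
\end{equation}
This evaluates to the expression (\ref{cost}), in which $k$ has cancelled. The integrand vanishes at both limits, so the differential of the cost is
\[
[\Phi(r_2)-\Phi(r_1)]\,d(1/s)+\log(r_2/r_1)\,d\rho_*.
\]
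The bracket has the sign of $1-r_3$, and at fixed $\rho_*$ the root $r_3$ decreases from $\infty$ as $1/s$ increases. Hence the cheapest chord through $\rho_*$ is unique and is characterized by $r_3=\max(r_2,1)$. It follows that $r_2\mapsto\rho_*$ is a continuous increasing bijection onto $(p,1)$, and that $c(\rho_*)$ is the least cost.

Along tangent chords $d\rho_*=-J(\rho_2)\,d(1/s)$, and for $r_3=1$ the bracket vanishes. Therefore
\begin{equation}
c'(\rho_*)=\theta(r_2):=\log\frac{r_2}{r_1}+\kappa,\qquad\kappa=\frac{\Phi(r_1)-\Phi(r_2)}{J(\rho_2)}\ge0.\label{theta}
\end{equation}
Using $J(\rho_2)=s(\rho_2-\rho_*)$ in (\ref{area}) we also get
\begin{equation}
\theta(r_2)\rho_*-c(\rho_*)=\log\frac{1+r_2}{1+r_1}+\kappa\rho_2.\label{legendre}
\end{equation}
Explicitly, $\theta(r)=2\log(r/r_0)$ for $r\le1$, while for $r\ge1$
\begin{align}
\theta(r)&=\log(\lambda r^3)+\frac{(r-1)(\lambda r^3-1)}{r(\lambda r^2-1)},\nonumber\\
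\theta'(r)&=1+\frac3r+\frac1{r^2}-\frac12\Big(\frac{r_0-1}{r-r_0}\Big)^2-\frac12\Big(\frac{r_0+1}{r+r_0}\Big)^2.\label{dtheta}
\end{align}
If $\lambda\ge1$, both squared ratios are at most one. Then $\theta$ increases from $0$ to $\infty$, and $c$ is strictly convex with $c(p+)=0$.

\section{Tilted Measures}\label{tilt}

We consider deviations $\ep=\ep_L$ of the density from $p$, in three regimes labelled by $n$.
\begin{itemize}
\item $n=1$: here $\ep=1$, $\lambda$ is arbitrary, $v=0$ and $f(u)=J(p+u)$.
\item $n=2$ for $\lambda\ne1$, and $n=3$ for $\lambda=1$: here $\ep\to0$, $v=J'(p)$ and $f(u)=J^{(n)}(p)u^n/n!$.
\end{itemize}
In each regime $J(p+\ep u)-v\ep u=\ep^n[f(u)+o(1)]$. We put $\Gamma=\ep^{n+1}L$ and always assume $\Gamma\gg\log^3L$. Given an origin $(t_\circ,x_\circ)$, we rescale by
\begin{equation}
t=t_\circ+L\tau,\qquad x=x_\circ+vL\tau+\frac{\Gamma}{\ep^2}\,y,\qquad H_L(\tau,y)=\frac\ep\Gamma\big[g(t,x)-px-\text{const}\big],\label{scale}
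\end{equation}
with $x$ rounded up.

Our systems have at most $2L^2$ sites and run for times at most $L^2$. The total jump rate is $O(L^2)$, so a configuration persists for a time $L^{-2}$ with probability bounded below. A probability bound valid at each point $(t,x)$ thus holds at all points simultaneously, after multiplication by a power of $L$. Such a factor is $e^{o(\Gamma)}$.

Let $Q$ be $P_r$, at density $p+\ep u_0$, reweighted by
\begin{equation}
w=\exp\Big[\sum_i\gamma_ig(t_i,x_i)+\gamma_0\max_{t\in W}g(t,0)\Big],\qquad\gamma_0+\sum_i\gamma_i=0,\label{weight}
\end{equation}
where $W$ is a time interval. Put $\beta=|\gamma_0|+\sum_i|\gamma_i|$. We say that $w$ is \emph{ordered at time $t$} if two conditions hold. The $\gamma_i$ with $t_i\ge t$ have a common sign. The $\gamma_i$ with $t_i<t$ have a common sign, which is shared by $\gamma_0$ unless $W\subset[t,\infty)$. In this section $\beta/\ep$ and $|\log(r/r_0)|/\ep$ are bounded by a constant, and all estimates are uniform given that constant.

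\begin{lemma}\label{struct}
Let $w$ be ordered at time $t$. Given the inputs after $t$, the $Q$-law of $\eta(t)$ is proportional to $\phi^-\phi^+\nu_r$. Each $\log\phi^\pm$ is a monotone function of the heights $\eta_1+\dots+\eta_x$ and is Lipschitz in their maximum norm. The two Lipschitz constants have sum at most $\beta$.
\end{lemma}

\begin{proof}
Normalize $g(t,0)=0$ and write $w=w^-w^+$, where $w^+$ collects the terms $\gamma_ig(t_i,x_i)$ with $t_i\ge t$. Given $\eta(t)$ and the later inputs, the past and the future are independent, and the past is the mirror process of Lemma \ref{burke}. Let $\phi^\pm$ be the conditional expectation of $w^\pm$. Apply Lemma \ref{comp}(ii) to the process and to its mirror image. Ordered heights at time $t$ then give ordered heights at all later and earlier times, which proves monotonicity. Applying the same comparison after adding a constant to one height function gives the Lipschitz bound.
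\end{proof}

We record three consequences.

(a) \emph{Slopes are bounded.} The conditional odds at a site, given all other sites, lie in $[re^{-\beta},re^\beta]$. So $|E_Q\eta_x-p|\le C\ep$, and $\eta(t)$ lies stochastically between the Bernoulli measures with these two odds. Let $R=100\log L$. Call a configuration \emph{good} if every interval, of any length $d$, has density within $\sqrt{R/d}$ of the range between the two Bernoulli densities. By Hoeffding's inequality bad configurations have probability $O(L^{-100})$, and we may ignore them in expectations. In a good configuration, intervals longer than some $R_1=CR$ have density bounded away from $0$ and $1$, and no move is longer than $R_1$.

(b) \emph{The tilt is monotone in space.} For a hole $i$ of a configuration $\zeta$, let $\zeta+i$ be the result of filling it, and put
\[
\alpha^\pm_i(\zeta)=\log[\phi^\pm(\zeta+i)/\phi^\pm(\zeta)].
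\]
If $i<i'$, the heights of $\zeta+i$ lie above those of $\zeta+i'$. So $\alpha_i^\pm$ is monotone along the holes, and $\alpha_i=\alpha_i^++\alpha_i^-$ has total variation at most $\beta$.

(c) \emph{The slope has bounded variation.} Take a fixed number $M$ of consecutive blocks, of length $d$ proportional to $\Gamma/\ep^2$. Let $m_i$ be their particle numbers, and put $\ell_i=\log[m_i/(d-m_i)]$ and $\mathcal V=\sum_i|\ell_{i+1}-\ell_i|$. We claim that $\mathcal V\le\beta+\ep$ with probability tending to one.

Let $e_i$ be the sign of $\ell_{i+1}-\ell_i$, with $e_0=e_M=0$, and put $m_i'=m_i+a(e_i-e_{i-1})$, where $a=\lfloor\delta\ep d\rfloor$. Adding or removing random particles couples $\nu_r(\cdot|m)$ and $\nu_r(\cdot|m')$ so that the heights differ by at most $a$. For good $m$, the binomial formula gives $\nu_r(m')/\nu_r(m)=\exp[a\mathcal V+O(Ma^2/d)]$. Since $Q(m')\le1$, Lemma \ref{struct} yields
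\[
Q(m)\le\exp[-a(\mathcal V-\beta)+CMa^2/d].
\]
If $\delta$ is small and $\mathcal V>\beta+\ep$, the exponent is at most a negative multiple of $\Gamma$. There are only polynomially many vectors $m$, so the claim follows.

We now prove local equilibrium. The telescoping over block sizes is in the spirit of \cite{GJ}, but (b) replaces the usual Dirichlet form estimate. Write $\nabla_\delta H(\tau,y)=[H(\tau,y)-H(\tau,y-\delta)]/\delta$. Outside a neighborhood of the slopes allowed by (a), modify $f$ so that it is bounded and Lipschitz.

\begin{lemma}\label{drift}
Fix $\delta>0$ and $y_1<y_2$. Let $w$ be ordered at all times in $(\tau_1,\tau_2)$, and let the window $[y_1-2\delta,y_2+\delta]$ stay inside the system. Then
\[
\Big|E_Q\int_{y_1}^{y_2}\Big[H_L(\tau_2,y)-H_L(\tau_1,y)+\int_{\tau_1}^{\tau_2}f(\nabla_\delta H_L)\,d\tau\Big]dy\Big|\le C\delta(\tau_2-\tau_1)+o(1).
\]
\end{lemma}

\begin{proof}
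Put $\ell=(y_2-y_1)\Gamma/\ep^2$. Let $X(t)=\sum_x\varphi_t(x)[g(t,x)-px]$ be the average over the moving window $[y_1,y_2]$, so that $\varphi_t\le1/\ell$. The motion of the window contributes $v\sum_x\varphi_t(x)E_Q(\eta_x-p)+O(\ep/\ell)$ to $dE_QX/dt$.

Under $Q$, the rate of a move $\eta\to\eta'$ is multiplied by $\phi^+(\eta')/\phi^+(\eta)$. For a particle going from $i$ to $i'$, write $\eta=\zeta+i$ and $\eta'=\zeta+i'$. The factor is then $\exp[\alpha^+_{i'}(\zeta)-\alpha_i^+(\zeta)]$. The probabilities of $\eta$ and $\zeta$ are comparable, and the move changes $X$ by at most $CR/\ell$. Since $i'$ is the $k$th hole of $\zeta$ after $i$, (b) gives $\sum_i|\alpha^+_{i'}-\alpha_i^+|\le k\beta$. Dropping the factor therefore causes an error $O(\ep R/\ell)$. Holes are treated in the same way.

Inputs reach the window only in bad configurations. Their rates under $Q$ are bounded, because by Lemma \ref{comp}(ii) one extra input changes the later heights by at most one. Hence
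\begin{equation}
\frac{d}{dt}E_QX=-\sum_x\varphi_t(x)E_QU_x+O(\ep R/\ell),\qquad U_x=\lambda j_x^+-j_x^--v(\eta_x-p),\label{dX}
\end{equation}
where $j_x^\pm$ is the number of $\pm$ spins whose move would cross $(x,x+1)$.

Let $\Psi_d(x)$ be the average of $U_x$ over all permutations of the spins in $(x-d,x]$, so that $\Psi_1=U_x$. Put $z=x-d$. Inside $[z,x]$, the function $\Psi_d$ depends only on $\eta_z$ and the number of particles. Averaging over permutations of $[z,x]$ gives
\[
\Psi_d-\Psi_{d+1}=\frac{\Delta_d}{d+1}\sum_{i\in[z,x]}(\eta_z-\eta_i).
\]
Here $\Delta_d$ is the difference between the values of $\Psi_d$ at $\eta_z=1$ and $\eta_z=0$, at a fixed number of particles in $[z,x]$. It is taken to be zero if $[z,x]$ is full or empty. As $\Delta_d$ is invariant under exchanges in $[z,x]$, we have for $i\ne z$
\[
E_Q[(\eta_z-\eta_i)\Delta_d]=r\,E_Q\big[(1-\zeta_z)(1-\zeta_i)\,\Delta_d(\zeta+z)\,(e^{\alpha_z(\zeta)}-e^{\alpha_i(\zeta)})\big],
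\]
where $\zeta$ denotes the configuration on the right side. By (b), the oscillations of $\alpha$ over the intervals $[x-d,x]$ have sum over $x$ at most $d\beta$. Therefore
\begin{equation}
\sum_x\varphi_t(x)\,|E_Q(\Psi_d-\Psi_{d+1})|\le C\,\frac{\ep d}{\ell}\,\sup|\Delta_d|,\label{step}
\end{equation}
where the supremum is over good configurations with one particle added.

For $d\le R_1$ we have $|\Delta_d|\le CR$. For larger $d$, let the block $(x-d,x]$ contain $m$ particles. Its holes divide them into $d-m+1$ exchangeable groups, and $j_x^+$ counts the particles in the last $k$ groups. The same holds for holes, so with $\rho=m/d$,
\[
\Psi_d=k\Big[\frac{\lambda m}{d-m+1}-\frac{d-m}{m+1}\Big]-v(\rho-p)=J(\rho)-v(\rho-p)+\frac{e_d(\rho)}d .
\]
The functions $e_d$ and $e_d'$ are bounded on the good range, and $e_d(1/2)=0$ when $\lambda=1$. It follows that $|\Delta_d|\le Cd^{-1}(\ep+\sqrt{R/d})^{n-1}$. Summing (\ref{step}) over $d<d_1=\lfloor\delta\Gamma/\ep^2\rfloor$ gives at most
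\[
\frac{C\ep}{\ell}\Big[R^3+\sum_{d<d_1}\big(\ep+\sqrt{R/d}\big)^{n-1}\Big]\le\ep^n\Big[\frac{C\delta}{y_2-y_1}+o(1)\Big].
\]
This is where $\Gamma\gg\log^3L$ is used. Finally, $e_{d_1}(\rho)/d_1=o(\ep^n)$; for $n=3$ this uses $e_{d_1}(\rho)=O(\ep)$. Thus $\Psi_{d_1}=\ep^n[f(\nabla_\delta H_L)+o(1)]$, and integrating (\ref{dX}) proves the lemma.
\end{proof}

Write $\Delta H=H_L(\tau_2,y)-H_L(\tau_1,y)$ and $\Delta\tau=\tau_2-\tau_1$. Apply the lemma to the window $[y,y+\sqrt\delta]$, divide by $\sqrt\delta$, and let $\delta\to0$ after $L\to\infty$. Together with (a) this gives
\[
|E_Q\Delta H+f(u_0)\Delta\tau|\le C(\beta/\ep)\Delta\tau+o(1).
\]
The weight $e^{a\Gamma\Delta H}$ is ordered on $(\tau_1,\tau_2)$ and has $\beta=2|a|\ep$. Integrating in $a$, we obtain for bounded $a$
\begin{equation}
\log E_r\,e^{a\Gamma[\Delta H+f(u_0)\Delta\tau]}\le\Gamma\,[Ca^2\Delta\tau+o(1)].\label{mgf}
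\end{equation}
The two-density process started at time $t_1$ and run until $t_2$ is $P_{r_1}$ reweighted by $e^{\gamma[g(t_1,x_1)-g(t_2,0)]}$. This weight has the form (\ref{weight}) with $W=\{t_2\}$, and it stays ordered when multiplied by $e^{-a\Gamma\Delta H}$ with $a\ge0$. For this process, therefore,
\begin{equation}
\log E\,e^{-\Gamma\Delta H}\le\Gamma\,[C\Delta\tau+o(1)].\label{drop}
\end{equation}
By Lemma \ref{burke} we can always enlarge the system so that the points involved are far from its ends.

\section{The Generating Function}\label{gen}

Let $\psi_L(\theta)=\log\langle e^{\theta(N_L-pL)}\rangle$ in the anchored steady state. A \emph{ridge} is a function
\[
B(\tau,y)=\min\{u_ly-f(u_l)\tau,\;u_ry-f(u_r)\tau\},\qquad u_r<0<u_l,
\]
whose crest $y=s\tau$ rises at a rate $G>0$. The function $f(u)-su+G$ vanishes at $u_l$ and $u_r$ and is positive at $0$. Let $(u_1,u_2)\subset[u_r,u_l]$ be the largest interval around $0$ on which it is positive. The cost of the ridge is
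\begin{equation}
\mathcal C=\int_{u_1}^{u_2}[f(u)-su+G]\,\frac{du}{\chi},
\end{equation}
where $\chi=(p+u)(1-p-u)$ if $n=1$, and $\chi=p(1-p)$ otherwise. For $n=1$ the line $su-G$ is a chord with $\rho_*=p+G/s$, so $\mathcal C\ge s\,c(\rho_*)$. Define
\[
\Lambda_1(\vt)=\sup_{p\le\rho_*<1}[\vt(\rho_*-p)-c(\rho_*)],\qquad
\Lambda_n(\vt)=\frac1v\max\Big\{0,\sup_{\text{ridges}}(\vt G-\mathcal C)\Big\}\quad(n=2,3).
\]

\begin{proposition}\label{upper}
For each $\vt>0$, $\limsup\Gamma^{-1}\psi_L(\vt\ep)\le\Lambda_n(\vt)$.
\end{proposition}

\begin{proof}
\emph{Step 1: passage to the open system.} Let $g$ have the law $P=P_{r_0}$ on the sites $(-L^2,L^2]$. Then $b(t)=g(t,0)$ is a symmetric simple random walk. Fix a large constant $A$.
\begin{itemize}
\item For $n=1$, put $t_\circ=T-AL$ and $W=[t_\circ,T]$.
\item For $n\ge2$, put $t_\circ=T-L/v$ and $W=[t_\circ-A\Gamma/\ep^2,t_\circ+A\Gamma/\ep^2]$.
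\end{itemize}
In (\ref{scale}) take $x_\circ=0$, and take the constant to be $\bar b=\max_Wb$. Let $H_L^*$ be the value of $H_L$ at $(t,x)=(T,L)$. This is $H_L(A,1)$ for $n=1$ and $H_L(1/v,0)$ otherwise. Put $Z=E\,e^{\vt\Gamma H_L^*}$.

For any $\delta>0$, the event that $b\ge\bar b-\delta\Gamma/\ep$ throughout $[0,T]$ has probability at least $L^{-C}$. Indeed, the oscillation of $b$ on $W$ is of order $\sqrt\Gamma/\ep$, and outside $W$ it suffices that $b$ stay above its value at the nearer end of $W$. Given inputs in this event, Lemma \ref{comp}(i) shows that $g-\bar b+\lceil\delta\Gamma/\ep\rceil+k$ dominates the anchored process started empty. Hence
\[
\psi_L(\vt\ep)\le\log Z+o(\Gamma).
\]
Since $\Lambda_n\ge0$, we may work along a subsequence on which $\Gamma^{-1}\log Z$ tends to its upper limit and $Z\ge1$.

\emph{Step 2: the tilted interface.} Let $Q=Z^{-1}e^{\vt\Gamma H_L^*}P$. On the sites $x\ge1$ this is a weight (\ref{weight}), ordered at all times, with $\beta=2\vt\ep$. Consider $H_L$ on the rectangle $[0,A]\times[0,2]$ if $n=1$, and on $[-1,1/v]\times[-2vA,2vA]$ otherwise.

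For each $a$ we have $E\,e^{a\Gamma|H_L(\tau,y)|}\le e^{C\Gamma}$. This follows from (\ref{mgf}), the Bernoulli law in $y$, and the maximal inequality for $b$. By the Cauchy-Schwarz inequality, $Q(\mathcal E)\le e^{C\Gamma}P(\mathcal E)^{1/2}$ for every event $\mathcal E$.

Now use (\ref{mgf}) with $a$ large and then $\Delta\tau$ small, and Hoeffding's inequality in $y$. For any $\delta$ and $M$, the $P$-probability that $H_L$ oscillates by more than $\delta$ on some sufficiently small square is at most $e^{-M\Gamma}$. So under $Q$ a subsequence converges in law, uniformly, to a continuous random function $H$. The values of $H$ are bounded, and exponential moments converge.

By the definition of $\bar b$, we have $H(\tau,0)\le0$ if $n=1$, and $H(0,y)\le0$ for $|y|\le vA$ otherwise. For $\tau>0$, (a) shows that $H_y$ is bounded independently of $A$. By (c), $H_y(\tau,\cdot)$ has uniformly bounded variation. We claim that almost surely
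\begin{equation}
H_\tau+f(H_y)=0\qquad\text{a.e. for }\tau>0.\label{hj}
\end{equation}

Fix $0<\tau_1<\tau_2$ and an interior window $[y_1,y_2]$, and put
\[
F(\tau)=\int_{y_1}^{y_2}f(H_y)\,dy,\qquad
\mathcal R=\int_{y_1}^{y_2}[H(\tau_2,y)-H(\tau_1,y)]\,dy+\int_{\tau_1}^{\tau_2}F\,d\tau.
\]
Multiply the weight by $\exp\sum_ia_iH_L(\tau_i',y_i')$. Here each $\tau_i'>0$, and either $\tau_i'\le\tau_1$ and $a_i\le0$, or $\tau'_i\ge\tau_2$ and $a_i\ge0$. The new coefficients in (\ref{weight}) are $O(\ep/\Gamma)$, so the weight is still ordered on $(\tau_1,\tau_2)$. Lemma \ref{drift}, with $L\to\infty$ and then $\delta\to0$, gives
\[
E\Big[\mathcal R\,\exp\sum_ia_iH(\tau_i',y_i')\Big]=0.
\]
By uniqueness of Laplace transforms, $\mathcal R$ has conditional mean zero given $H$ at the positive times outside $(\tau_1,\tau_2)$. The first term of $\mathcal R$ and $F(\tau_1)$ are determined by these data. Therefore
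\[
E|\mathcal R|\le2E\int_{\tau_1}^{\tau_2}|F(\tau)-F(\tau_1)|\,d\tau.
\]
The function $F$ is bounded, and it is continuous because $H$ is continuous and $H_y$ has bounded variation. Summing the last inequality over finer and finer partitions shows that $\mathcal R=0$. Thus $H$ is Lipschitz and satisfies (\ref{hj}).

From now on $H$ is a fixed profile with all these properties, in the support of the limit law. Every neighborhood $\mathcal U$ of $H$ has $\liminf Q(\mathcal U)>0$, so
\begin{equation}
\limsup\Gamma^{-1}\log Z\le\vt H^*+\inf_{\mathcal U}\limsup\Gamma^{-1}\log P(H_L\in\mathcal U).\label{local}
\end{equation}

By (\ref{hj}), $H_y$ has bounded variation in both variables. We use the Federer-Vol'pert theorem \cite{AFP}: outside a set of zero one-dimensional Hausdorff measure, the blow-ups of a $BV$ function on the plane converge in $L^1_{\rm loc}$, either to a constant or to two constants separated by a line. Consequently, for almost every $\tau$ and \emph{every} interior $y$, the limit
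\[
B(\tau',y')=\lim_{\omega\downarrow0}\omega^{-1}[H(\tau+\omega\tau',y+\omega y')-H(\tau,y)]
\]
exists locally uniformly. It is either a plane $uy'-f(u)\tau'$ or two such planes joined continuously along a line $y'=s\tau'$. We denote the slopes on the left and right by $u_l$ and $u_r$, equal for a single plane.

\emph{Step 3: the cost of a ridge.} Let $B$ be a ridge with slopes in the range of (a), and let $\delta>0$. Consider a cell $[\tau,\tau+\omega]\times[y-D\omega,y+D\omega]$. Let $\mathcal E$ be the event that $H_L(\tau+\cdot,y+\cdot)-H_L(\tau,y)$ is within $\delta\omega$ of $B$ throughout the cell. We claim that for $D$ large, depending on $\delta$,
\begin{equation}
P(\mathcal E\mid\text{past up to }\tau)\le\exp[-\Gamma\omega(\mathcal C-C\delta)+o(\Gamma)].\label{cell}
\end{equation}

We may assume $u_2-u_1>2\delta$. At time $\tau$ start a two-density process $H'_L$, with independent initial data and inputs. Give it slope $u_2-\delta$ to the left of $y$, slope $u_1+\delta$ to the right, and $H_L'(\tau,y)=H_L(\tau,y)+3\delta\omega$. Couple it to $H_L$ by labels. With probability tending to one, its initial heights on the base of the cell are within $\delta\omega$ of their means. This event is independent of $\mathcal E$, and we restrict to it.

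On $\mathcal E$, the process $H'_L$ starts above $H_L$. At the two sides of the cell it starts higher by at least $\delta D\omega$, and $H_L$ changes there by at most $C\omega$. By (\ref{drop}), the probability that $H'_L$ ever drops by $\delta D\omega/2$ on a side is at most
\[
\exp[-\Gamma\omega(\delta D/2-C)+o(\Gamma)].
\]
For large $D$ this is smaller than the bound (\ref{cell}). If there is no such drop, Lemma \ref{comp}(i) keeps $H'_L\ge H_L$ in the cell. In that case
\[
H'_L(\tau+\omega,y+s\omega)-H_L'(\tau,y)\ge(G-4\delta)\omega.
\]
By (\ref{ejs}) and Chebyshev's inequality, this has probability at most
\[
\exp\Big[-\Gamma\omega\int_{u_1+\delta}^{u_2-\delta}[f(u)-su+G-4\delta]\,\frac{du}\chi+o(\Gamma)\Big],
\]
which proves (\ref{cell}).

Now let $q(\tau)\ge0$ be bounded and measurable. Suppose that for almost every $\tau$ with $q(\tau)>0$, some blow-up of $H$ at time $\tau$ is a ridge of cost at least $q(\tau)$. At a Lebesgue point of $q$ of this kind, all sufficiently small cells have two properties: $H$ is within $\delta\omega/2$ of the ridge, and $\omega\,\mathcal C\ge\int_\tau^{\tau+\omega}q-\delta\omega$. By Vitali's theorem, finitely many such cells have disjoint time intervals which cover $\{q>0\}$ up to measure $\delta$. A small neighborhood of $H$ is contained in all the corresponding events $\mathcal E$. Multiplying the bounds (\ref{cell}), using (\ref{local}) and letting $\delta\to0$, we get
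\begin{equation}
\limsup\Gamma^{-1}\log Z\le\vt H^*-\int q\,d\tau.\label{budget}
\end{equation}

\emph{Step 4: following the maximum.} First let $n\ge2$. Choose $S>\sup|f'|$ on the range of slopes, and then $A$ with $vA\ge1+S/v$. The function
\[
Y(\tau)=\max\{H(\tau,y):|y|\le1+S(1/v-\tau)\}
\]
is Lipschitz, with $Y(0)\le0$ and $H^*\le Y(1/v)$. For almost every $\tau$, the blow-up at a maximizing point satisfies $B(-1,y')\le-Y'(\tau)$ for $|y'|\le S$.

Suppose $Y'>0$. Taking $y'=S$ gives $Su_r+f(u_r)<0$, so $u_r<0$. Similarly $y'=-S$ gives $u_l>0$, and then $y'=-s$ gives $G\ge Y'$. So $B$ is a ridge, and $\mathcal C\ge\vt Y'-v\Lambda_n$. With $q=(\vt Y'-v\Lambda_n)^+$, the right side of (\ref{budget}) is at most $\Lambda_n$.

Next let $n=1$. Fix $a>\Lambda_1/\vt$ and put
\[
Y(\tau)=\max_{0\le y\le1}[H(\tau,y)-ay],
\]
so that $Y(0)\le1$. When $Y>0$ the maximum is attained at some $y>0$. For almost every such $\tau$, the blow-up there satisfies $B(-1,y')-ay'\le-Y'$ for all $y'\le0$. All speeds $s$ are at least $v_*$. Letting $y'\to-\infty$ gives $u_l\ge a$, and $y'=0$ gives $Y'\le-f(u_r)$.

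If $u_r\ge a/2$, it follows that $Y'\le-av_*/2$. Otherwise $B$ has a kink, and $y'=-s$ gives $Y'\le G-as$, where $G=su_r-f(u_r)$. If $u_r\ge0$ or $G\le0$, this again implies $Y'\le-av_*/2$. In the remaining case $B$ is a ridge, and
\[
\mathcal C\ge\vt G-s\Lambda_1\ge\vt Y'+v_*(\vt a-\Lambda_1).
\]
Hence for some $\delta_1>0$, independent of $A$, we may take $q=(\vt Y'+\delta_1)^+$ on $\{Y>0\}$ and $q=0$ elsewhere. Choose $A\ge\vt/\delta_1$. Integrate from the last time at which $Y\le0$, or from $0$ if there is none. This gives $\vt Y(A)\le\int q$, so the right side of (\ref{budget}) is at most $\vt a$. Finally let $a\downarrow\Lambda_1/\vt$.
\end{proof}

The matching bound comes from reversing the two-density process in time.

\begin{proposition}\label{lower}
If $n=1$, fix $r_2>r_0$. If $n\ge2$, let $\lambda\ge1$ and let $(r_2-r_0)/\ep$ stay between two positive constants. With (\ref{curve})--(\ref{cost}) and $\theta=\theta(r_2)$,
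\[
\psi_L(\theta)\ge L\mathcal L-o(\Gamma),\qquad\mathcal L=\theta(\rho_*-p)-c(\rho_*).
\]
\end{proposition}

\begin{proof}
Work on the sites $1,\dots,L$ and the times $[0,T]$. Put $\gamma=\log(r_2/r_1)$, and let $Q$ be $P_{r_1}$ reweighted by $e^{\gamma[g(T,L)-g(T,0)]}$. Let $P^z$ be the process which is $P_{r_1}$ until time $T-z$ and has the inputs of $P_{r_2}$ afterwards. Write
\[
X(z)=g(T,L)-g(T-z,0)-pL,\qquad\Pi_i(z)=(\rho_i-p)L-zJ(\rho_i).
\]
The density of $P^z$ with respect to $P_{r_1}$ is
\[
\exp\{\gamma[g(T-z,0)-g(T,0)]+z[\Phi(r_1)-\Phi(r_2)]\}.
\]
With (\ref{theta}) and (\ref{legendre}) this gives
\begin{equation}
\log(dQ/dP^z)=\gamma X(z)+\kappa\Pi_2(z)-L\mathcal L.\label{rn}
\end{equation}

By Lemma \ref{burke}, the time reversal of $Q$ has initial law $\nu_{r_2}$ and the inputs of $P_{r_1}$. Its height at time $z$ and site $L$ is $X(z)+pL$. By Lemma \ref{comp}(ii), it can be coupled to lie above $P_{r_1}$, and also to lie above $P_{r_2}$.

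Let $z_c=L/v$ if $n\ge2$, and $z_c=0$ if $n=1$. Under $P_{r_i}$ the height at $(z_c,L)$ is within $o(\Gamma/\ep)$ of its mean, in probability. This follows from (\ref{mgf}) with $a$ small, or from the law of large numbers when $n=1$. As a function of $z$ the height at $L$ is a random walk, by Lemma \ref{burke}. So for every $\delta>0$, with $Q$-probability tending to one,
\[
X(z)\ge\Pi_i(z)-\delta\,(\Gamma/\ep+\ep|z-z_c|)\qquad\text{for all }z\text{ and }i=1,2.
\]
Now $\Pi_i(z_c)=O(\Gamma/\ep)$, while $J(\rho_2)$ and $-J(\rho_1)$ are positive and of order $\ep$. For small $\delta$ the two inequalities therefore give $\ep|z-z_c|\le C[X(z)+C\Gamma/\ep]$. Hence $\Pi_2\le X+C\delta(X+C\Gamma/\ep)$, and (\ref{rn}) becomes
\[
dQ/dP^z\le\exp[\theta'X(z)-L\mathcal L+C\delta\Gamma],\qquad\theta'=\theta+C\delta\kappa.
\]

For some integer $z\in[1,T]$, the maximum of $g(\cdot,0)$ is attained in $[T-z,T-z+1]$. Let $\Xi$ be the number of inputs in that interval, a Poisson variable of bounded mean under $P^z$. Given inputs of this kind, Lemma \ref{comp}(i) bounds $X(z)$ stochastically by $h(T,L)-pL+\Xi+k$, where $h$ is the anchored process started full. Summing over $z$,
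\[
\tfrac12\le CT\exp[\psi_L(\theta')-L\mathcal L+C\delta\Gamma].
\]
Write $\theta'=(1+a)\theta$, with $0\le a\le C\delta$. By convexity, $\psi_L(\theta')\le(1-a)\psi_L(\theta)+a\psi_L(2\theta)$, and $\psi_L(2\theta)\le C\Gamma$ by Proposition \ref{upper}. Letting $\delta\to0$ completes the proof.
\end{proof}

We pass from generating functions to tails by the usual tilting argument \cite{DZ}. Suppose that $\Gamma^{-1}\psi_L(\vt\ep)\to\Lambda(\vt)$ on an open interval of positive $\vt$, where $\Lambda$ is differentiable and strictly convex. Then, for $\vt$ in that interval,
\begin{equation}
\Gamma^{-1}\log\Prob\big(N_L-pL\ge\Lambda'(\vt)\,\Gamma/\ep\big)\to\Lambda(\vt)-\vt\Lambda'(\vt).\label{ge}
\end{equation}
For $n=1$ and $\lambda\ge1$, the function $c$ is strictly convex and $c'$ takes every positive value. The two propositions then give $L^{-1}\psi_L\to\Lambda_1$ on $(0,\infty)$, and (\ref{ge}) proves Theorem \ref{T1} for $\lambda\ge1$.

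\section{The Unbiased Case}

For $\lambda=1$ the cheapest chord is always tangent, with $r_2=r_3=r$ and $r_1=r^{-2}$. In terms of $m=M_L/L$, the rate function is given by
\begin{equation}
m=\frac{(r-1)^3}{(r+1)(r^2+1)},\qquad
I=\frac32\,m\log r+\log\frac{1+r^2}{\sqrt r\,(1+r)}-\frac{(r-1)(r^3-1)}{(1+r)^2(1+r^2)}.
\end{equation}
It has no quadratic term at $m=0$. With $r=e^\xi$, (\ref{theta}) and (\ref{legendre}) become
\[
\theta=3\xi+\frac{\sinh(3\xi/2)}{\cosh(\xi/2)}\sim\frac92\,\xi,\qquad
\mathcal L=\log\frac{\cosh(\xi/2)}{\cosh\xi}+\frac{\sinh(3\xi/2)\tanh(\xi/2)}{2\cosh(\xi/2)}\sim\frac9{64}\,\xi^4
\]
as $\xi\to0$. Thus $\mathcal L\sim\theta^4/2916$.

For the upper bound we have $v=8k$, $f(u)=4vu^3$ and $\chi=1/4$. For a ridge, $f(u)-su+G$ has roots $u_1<0<u_2\le u_3$ with sum zero. At fixed $G$, therefore, $\partial\mathcal C/\partial s=(u_1^2-u_2^2)/2\chi>0$. The cost is least at tangency, where $u_2=u_3=u$ and $u_1=-2u$. There $G=8vu^3$ and $\mathcal C=108vu^4$. Maximizing $\vt G-\mathcal C$ over $u$ gives $\Lambda_3(\vt)=\vt^4/2916$.

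The two propositions agree. In terms of $M_L=2N_L-L$ they give
\begin{equation}
\log\langle e^{\theta M_L}\rangle\sim\frac4{729}\,\theta^4L\qquad\text{for}\quad L^{-1/4}\log^{3/4}L\ll|\theta|\ll1.\label{quartic}
\end{equation}
Taking $\ep=(x/L)^{1/3}$ in (\ref{ge}) proves (\ref{tail3}).

For (\ref{moments}), choose $\theta$ with $16\theta^4L/729=j$. The inequality $|M|^j\le(j/e\theta)^j(e^{\theta M}+e^{-\theta M})$ and (\ref{quartic}) bound the left side by $(1+o(1))e^{-3/4}j/\theta$. The tail (\ref{tail3}) at $x=j/\theta$ gives the same lower bound, and $e^{-3/4}j/\theta=2(j/9e)^{3/4}L^{1/4}$. Since the second moment is controlled by the $j$th for every sequence $\log^3L\ll j\ll L$, it follows that $V_L=O(L^{1/2}\log^{9/2}L)$.

These results are compatible with the Gaussian bulk seen in \cite{SBLS}. A Gaussian of variance $L^{1/2}\log^{1/4}L$ would meet the tail (\ref{tail3}) at $x$ of order $L^{1/4}\log^{3/8}L$, so some logarithmic gap in Theorem \ref{T2} is to be expected. The cubic nonlinearity, which is only marginal for the width, determines the tail completely.

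\section{The Biased Case}

For $\lambda\ne1$ we have $J''(p)=v(2p-1)/\chi$, so $f(u)=-bu^2$ with $b=v(1-2p)/2\chi$. If $\lambda<1$, then $b<0$, there are no ridges, and $\Lambda_2=0$.

If $\lambda>1$, a ridge with $u_2-u_1=u$ has $G\le bu^2/4$ and $\mathcal C=bu^3/6\chi$, with equality for the symmetric one. Maximizing over $u$ gives
\[
\Lambda_2(\vt)=\chi(1-2p)\,\vt^3/24.
\]
For small $\theta$ the cheapest chord has $r_3=1$, and
\[
\mathcal L=\log\frac{1+r_0e^{\theta/2}}{1+r_0e^{-\theta/2}}-p\theta\sim\frac{\chi(1-2p)}{24}\,\theta^3.
\]
Again the two propositions agree. Equation (\ref{ge}) and a reversal of all spins prove (\ref{tail2}).

Proposition \ref{upper}, applied to $\lambda$ and to $1/\lambda$, gives $\psi_L(\pm\ep)\le C\Gamma$. By Chebyshev's inequality $V_L=O(\ep^4L^2)$ for every sequence $\ep\to0$ with $\ep^3L\gg\log^3L$. This is the remaining bound of the Corollary.

The scale factor proposed in \cite{BFLS} for the GOE variable is $[\mu(1-\mu^2)L/4]^{1/3}$. Inserting it into the GOE tail $\exp(-\frac23\xi^{3/2})$ reproduces (\ref{tail2}), including the constant. For $\lambda<1$ the long tail is the lower one, in agreement with the negative third moment measured in \cite{SBLS}.

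It remains to prove Theorem \ref{T1} for $\lambda<1$. Now $r_0>1$ and all the cheapest chords are tangent. As $r_2\downarrow r_0$ we have $r_1\to1$, so $c(p+)>0$. By (\ref{dtheta}), $(r+r_0)^2\theta'(r)$ increases from $-\infty$ to $\infty$ on $(r_0,\infty)$. Indeed, $(r+r_0)^2(1+r^{-2})$ and $(r+r_0)^2/r$ increase there, and $(r+r_0)/(r-r_0)$ decreases. So $c$ is first concave and then strictly convex, and it tends to infinity at $\rho_*=1$.

Let $\rho_c$ minimize $c(\rho_*)/(\rho_*-p)$. Then $I$ is linear on $[p,\rho_c]$, with slope $\theta_c=c(\rho_c)/(\rho_c-p)>0$, and equals $c$ beyond $\rho_c$. Proposition \ref{upper} and Chebyshev's inequality give the upper bound in Theorem \ref{T1} for all $\rho_*$. For $\rho_*>\rho_c$ the lower bound follows from Proposition \ref{lower} and (\ref{ge}).

Let $p<\rho_*\le\rho_c<\rho'$ and let $\delta$ be small. Split the system as $L=L_1+L_2$, with
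\[
L_2=\big\lfloor L(\rho_*-p+2\delta)/(\rho'-p)\big\rfloor.
\]
By Theorem \ref{T1} for $1/\lambda$, the event $N_{L_1}<pL_1-\delta L$ has exponentially small probability. So with probability tending to one, the stationary process has $h(t,L_1)\ge pL_1-\delta L$ for all $t\le T$. Given such a history of the first $L_1$ sites, Lemma \ref{comp}(i) applies to the remaining sites. Their heights dominate those of an independent anchored system of length $L_2$, started empty and raised by $\lfloor pL_1-\delta L\rfloor-k$. Hence, for large $L$,
\[
\Prob(N_L\ge\rho_*L)\ge\tfrac12\Prob(N_{L_2}\ge\rho'L_2)-e^{-L^2/C}.
\]
Letting $L\to\infty$, $\delta\to0$ and $\rho'\downarrow\rho_c$ gives the rate $\theta_c(\rho_*-p)$. This completes the proof of Theorem \ref{T1}.

The two sides of the biased distribution thus behave quite differently. The long tail follows the Tracy-Widom form at all scales between $L^{1/3}\log^2L$ and $L$. On the short side that form would predict a probability $\exp(-{\rm const}\,L^2)$ for a deviation of order $L$, whereas the true decay is exponential. The interface makes a late excursion to slopes beyond the inflection point of $J$, and this cannot be seen in an expansion of the current around $p$. We have not determined where the crossover between the two forms takes place.

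\begin{thebibliography}{99}
\bibitem{EW} S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. Lond. A \textbf{381}, 17 (1982).
\bibitem{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56}, 889 (1986).
\bibitem{DLSS} B. Derrida, J. L. Lebowitz, E. R. Speer and H. Spohn, Phys. Rev. Lett. \textbf{67}, 165 (1991); J. Phys. A \textbf{24}, 4805 (1991).
\bibitem{SBLS} B. Subramanian, G. T. Barkema, J. L. Lebowitz and E. R. Speer, \emph{Numerical study of a non-equilibrium interface model}, arXiv:cond-mat/9609113.
\bibitem{PBMH} M. Paczuski, M. Barma, S. N. Majumdar and T. Hwa, Phys. Rev. Lett. \textbf{69}, 2735 (1992).
\bibitem{DS} P. Devillard and H. Spohn, J. Stat. Phys. \textbf{66}, 1089 (1992).
\bibitem{BFLS} G. T. Barkema, P. L. Ferrari, J. L. Lebowitz and H. Spohn, Phys. Rev. E \textbf{90}, 042116 (2014).
\bibitem{CDK} N. Crawford, W. De Roeck and G. Kozma, \emph{The Toom interface via coupling}, arXiv:1501.04746; see also N. Crawford and W. De Roeck, arXiv:1610.07765.
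\bibitem{JV} L. Jensen, Ph.D. thesis, New York University (2000); S. R. S. Varadhan, Adv. Stud. Pure Math. \textbf{39}, 1 (2004).
\bibitem{BD} T. Bodineau and B. Derrida, J. Stat. Phys. \textbf{123}, 277 (2006).
\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani and M. Novaga, Arch. Ration. Mech. Anal. \textbf{195}, 261 (2010); M. Mariani, Probab. Theory Relat. Fields \textbf{147}, 607 (2010).
\bibitem{Rains} E. M. Rains, \emph{A mean identity for longest increasing subsequence problems}, arXiv:math/0004082.
\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, \emph{Right-tail moderate deviations in the exponential last-passage percolation}, arXiv:2004.04285.
\bibitem{LS} B. Landon and P. Sosoe, arXiv:2208.01507 and arXiv:2308.16812.
\bibitem{KSZ} B. Ko{\l}odziejek, E. Sorensen and X. Zeng, \emph{KPZ and Edwards-Wilkinson scale fluctuation bounds for a generalized class of lattice growth models}, arXiv:2612.24334.
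\bibitem{CG} E. Cator and P. Groeneboom, Ann. Probab. \textbf{33}, 879 (2005).
\bibitem{Kelly} F. P. Kelly, \emph{Reversibility and Stochastic Networks} (Wiley, 1979), Theorem 1.13.
\bibitem{GJ} P. Gon\c{c}alves and M. Jara, Arch. Ration. Mech. Anal. \textbf{212}, 597 (2014).
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems} (Oxford, 2000), Theorem 3.78.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Section 2.3.
\end{thebibliography}

\end{document}
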